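\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\ord}{\operatorname{ord}}

\title[Rigid potentials in arbitrary characteristic]
{Orbits of bounded codimension and rigid quivers with potential.\\
(Determinacy and uniqueness in arbitrary characteristic.)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen, Weyman and Zelevinsky defined rigid potentials over an arbitrary field. Hua and Zhou recently
showed that in characteristic zero a rigid potential is determined by a finite jet and, over an algebraically
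closed field, by its quiver. We prove both statements over algebraically closed fields of any
characteristic. More generally, over such a field a potential is finitely determined whenever the trace space
of its Jacobian algebra has finite dimension. The Jacobian algebra itself is not assumed to be finite
dimensional, so the usual power series estimates are not available. We replace them by a monotonicity property
of the codimensions of jet orbits. It follows that over every field rigidity is an open condition on a finite
jet, and that a quiver with a rigid potential has a polynomial one over the prime field. For Jacobi-finite
potentials over any field we give a sharp bound on the order of determinacy.
\end{abstract}
\maketitle

\noindent{\bf Key words:} quivers with potential, rigidity, finite determinacy, positive characteristic.

\noindent{\bf 2020 Mathematics Subject Classification:} Primary: 16G20. Secondary: 13F60, 14B05, 58K40.

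\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prologue}
A potential $\Phi$ on a finite quiver $Q$ is a possibly infinite linear combination of oriented cycles, taken up
to rotation, with coefficients in a field $k$. Potentials are classified up to formal changes of the arrows
({\em right equivalence}). One calls $\Phi$ {\em $N$-determined} if every potential that agrees with it in lengths
$\le N$ is right equivalent to it. The role of the Milnor algebra is played by the Jacobian algebra $\Lambda$.
The first order deformations of $\Phi$ form the space $\Def(\Phi)$, which is the quotient of the trace space
$\Lambda/\overline{[\Lambda,\Lambda]}$ by the classes of the vertices. The potential is
\begin{itemize}
\item {\em Jacobi-finite} if $\dim\Lambda<\infty$;
\item {\em trace-finite} if $\dim\Def(\Phi)<\infty$;
\item {\em rigid} if $\Def(\Phi)=0$.
\end{itemize}

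Rigid potentials were introduced in \cite{DWZ} as a source of non-degenerate potentials. It is shown there, over
any field, that a quiver which is mutation equivalent to an acyclic one has a unique rigid potential up to right
equivalence. For general quivers Hua and Zhou proved the following \cite[Theorems 1.1, 1.2]{HZ2}:
\begin{equation}\label{HZ}
\begin{array}{l}
\text{\em i. If $\operatorname{char}k=0$ then $\Phi$ is finitely determined iff it is trace-finite.}\\
\text{\em ii. If moreover $k=\bar k$ then all rigid potentials on $Q$ are right equivalent.}
\end{array}
\end{equation}
This leaves open whether rigid potentials are finitely determined, and unique, in positive characteristic.

\subsection{Goals and methods}\label{Sec.Goals}
We want
\begin{enumerate}[\ \ A.]
\item to pass from trace-finiteness to finite determinacy in characteristic $p$;
\item to deduce that rigid potentials are unique, and to see how their existence depends on the field;
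\item to obtain explicit orders of determinacy where this is possible.
\end{enumerate}

The difficulty in A is the following. Trace-finiteness allows one to write a perturbation $g$ of high order as
$\xi\Phi$, for a derivation $\xi$. In characteristic zero one removes $g$, up to higher terms, by $\exp(-\xi)$. In
characteristic $p$ one has only truncations of this series. They produce an error which is smaller than $g$
provided the order of $\xi$ exceeds a fixed fraction of the order of $g$. For commutative power series this is
guaranteed by the Artin--Rees lemma. But cyclic words cannot be multiplied, and we know of no such estimate for
trace-finite potentials.

\subsection{Main construction}
We therefore make no attempt to integrate single derivations. Let $G_r$ be the group of automorphisms that change
each arrow only by paths of length $>r$. Let $c_r(n)$ be the codimension of the $G_r$-orbit of $\Phi$ in the
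space of $n$-jets. The orbit map may be inseparable, so the tangent map does not compute $c_r(n)$. It does bound
$c_r(n)$ from above. The sequence $c_r(n)$ is non-decreasing in $n$, and once it stops growing, further terms of a
jet impose no new conditions. Using this for all $r$ in turn gives a convergent product of automorphisms.

\subsection{Main results}
Loops and $2$-cycles are allowed throughout. We write $p\ge0$ for the characteristic.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{Thm.Main}). {\em Over an algebraically closed field of any characteristic,
every trace-finite potential is finitely determined.}

\medskip
\noindent{\bf Theorem B} (Theorem \ref{Thm.Rigid}). {\em Suppose $Q$ has a rigid potential over some field of
characteristic $p$. Then over each algebraically closed field of characteristic $p$ it has exactly one, up to
right equivalence. It can be chosen to be a finite sum of cycles with coefficients in the prime field. Over every
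field of characteristic $p$, rigidity is a Zariski open condition on a jet of fixed order.}

\medskip
\noindent{\bf Theorem C} (Corollary \ref{Cor.JF}). {\em Let $k$ be any field of characteristic $p>0$. If $\Phi\ne0$
has order $d$ and all paths of length $s$ vanish in $\Lambda$, then $\Phi$ is $N$-determined for
\[
N=s+1+\Big\lfloor\frac{s+1-d}{p-1}\Big\rfloor .
\]
For every $p$ there are potentials for which this $N$ is the least possible.}

\subsection{Remarks}

\subsubsection{}
Finite determinacy of Jacobi-finite potentials over $\mathbb C$ was proved in \cite{HZ1}. The notion of
trace-finiteness, the statements \eqref{HZ} and Lemma \ref{Lem.Tangent} are from \cite{HZ2}.

\subsubsection{}
The use of closed orbits of unipotent groups in determinacy questions goes back to \cite{BPW}. Commutative
power series in positive characteristic are treated in \cite{BGM} and \cite{GP}. The method of these papers, in
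which the exponential is replaced by a map that agrees with it to first order, was axiomatized in \cite{BGK}.
Section \ref{Sec.AnyField} follows this method, keeping $p$ terms of the exponential. The example in section
\ref{Sec.Sharp} is a series in one variable; for the determinacy of such series over algebraically closed fields
see \cite{Ng}.

\subsubsection{}
Three questions are not settled here. We do not prove the converse of Theorem A for $p>0$; section
\ref{Sec.Converse} has two partial results. Over a field that is not algebraically closed we obtain determinacy
only under an additional hypothesis, which covers the Jacobi-finite and the weighted homogeneous cases. Finally,
we do not decide whether every rigid or trace-finite potential is Jacobi-finite \cite[Question 1.3]{HZ2}.
A positive answer for trace-finite potentials in characteristic $p$ would reduce Theorem A to Theorem C.

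\subsection{Contents of the paper}
\begin{itemize}
\item Section \ref{Sec.Prep} fixes the notation and lists the facts on algebraic groups that we use.
\item Section \ref{Sec.Codim} studies the sequences $c_r(n)$.
\item Section \ref{Sec.Criteria} proves the determinacy criteria and tests them on an example.
\item Section \ref{Sec.Appl} applies them to rigid, Jacobi-finite and weighted homogeneous potentials.
\end{itemize}

\section{Preparations}\label{Sec.Prep}

\subsection{Notations}
Let $F$ be the complete path algebra of $Q$ over $k$, and let $\m$ be its arrow ideal. Let $V$ be the space of formal
linear combinations of oriented cycles of positive length, up to rotation. The continuous linear map
$\pi:\m\to V$ sends a cycle to its class and any other path to zero. Put $V_n=\pi(\m^n)$. A {\em potential} is an
element $\Phi\in V_2$, and $\ord\Phi=\sup\{n\mid \Phi\in V_n\}$. The closure of a subset $X\subseteq V$ is
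$\overline X=\bigcap_n(X+V_n)$.

The cyclic derivative with respect to an arrow $a$ is given on a cycle $w$ by $\partial_aw=\sum_{w=uav}vu$. Let $J$
be the closed ideal generated by all $\partial_a\Phi$. Then
\[
\Lambda=F/J,\qquad \Def(\Phi)=V/\pi(J).
\]

\subsection{Automorphisms and derivations}
Automorphisms of $F$ are assumed to be continuous and to fix the vertex idempotents. They form a group $G_0$. An
automorphism $\phi$ is the same as a choice of elements $\phi(a)\in\m$, each with the endpoints of $a$, whose linear
part is invertible \cite[Proposition 2.4]{DWZ}. For $r\ge1$ put
\[
G_r=\{\phi\in G_0\mid \phi(a)-a\in\m^{r+1}\text{ for all }a\}.
\]
Then $(\phi-1)V_n\subseteq V_{n+r}$ for $\phi\in G_r$. If $\phi_j\in G_{r_j}$ with $r\le r_j\to\infty$, the products
$\phi_j\cdots\phi_2\phi_1$ converge to an element of $G_r$.

Derivations are assumed to be continuous and to vanish on the idempotents. A derivation $\xi$ is the same as a choice of
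elements $\xi(a)\in F$, each with the endpoints of $a$. By the Leibniz rule,
\begin{equation}\label{Eq.Action}
\xi\Phi=\pi\Big(\sum_a\xi(a)\,\partial_a\Phi\Big).
\end{equation}
For $r\ge-1$ put
\[
\Der_r=\{\xi\mid\xi(a)\in\m^{r+1}\text{ for all }a\},\qquad T_r=\Der_r\cdot\,\Phi .
\]
The dimension of $\Der_{-1}/\Der_0$ is the number $\ell$ of loops in $Q$.

\begin{Lemma}[cf.\ {\cite[Lemma 3.2]{HZ2}}]\label{Lem.Tangent}
For $r\ge-1$ the subspace $T_r$ is closed, and $T_r=\pi(\m^{r+1}J)$. In particular $\Def(\Phi)=V/T_{-1}$, and
$\Phi$ is trace-finite iff $\dim V_2/T_0<\infty$.
\end{Lemma}

\begin{proof}
Both $\Der_r$ and $V$ are products of finite dimensional spaces, hence linearly compact. So the continuous linear map
$\xi\mapsto\xi\Phi$ has closed image. By \eqref{Eq.Action}, $T_r\subseteq\pi(\m^{r+1}J)$. Conversely, let
$x\in\m^{r+1}$ and $y\in F$. Then $\pi(x\,\partial_a\Phi\,y)=\pi(yx\,\partial_a\Phi)$, and only the part of $yx$ with
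the endpoints of $a$ contributes. This element therefore lies in $T_r$. As $T_r$ is closed, it contains
$\pi(\m^{r+1}J)$. The last claim holds because $V/V_2$ and $T_{-1}/T_0$ have dimension at most $\ell$.
\end{proof}

\begin{Lemma}\label{Lem.Rigid}
\begin{enumerate}[1.]
\item Rigidity is preserved and reflected by extensions of the field.
\item If $\Phi$ is rigid then $T_0=V_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Since $T_{-1}$ is closed, $\Phi$ is rigid iff all the maps
\begin{equation}\label{Eq.Finite}
\Der_{-1}/\Der_n\to V/V_{n+1},\qquad \xi\mapsto\xi\Phi,
\end{equation}
are surjective. These are linear maps of finite dimensional spaces, and they commute with extension of scalars.

2. The map $\Der_{-1}/\Der_0\to V/V_2$ is surjective, and both spaces have dimension $\ell$. Hence it is injective.
So if $g\in V_2$ is written as $\xi\Phi$, then $\xi\in\Der_0$.
\end{proof}

\subsection{Jet groups}\label{Sec.Jets}
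Put $V^{[n]}=V_2/V_{n+1}$, and let $G_r^{[n]}$ be the image of $G_r$ in the automorphism group of $F/\m^{n+1}$. The
coefficients of the $\phi(a)$ identify $G_r^{[n]}$ with an open subset of an affine space. Thus it is the group of
$k$-points of a smooth affine group scheme over $\mathbb Z$ with connected fibres, unipotent for $r\ge1$. It acts
linearly on $V^{[n]}$. Its Lie algebra is the image of $\Der_r$ in $\Der_0/\Der_n$, and the differential of the orbit
map of $\Phi$ is $\xi\mapsto\xi\Phi$.

We use the following facts on a smooth connected affine group $H$ acting on a variety, see \cite{Bo}. In the first two
the field is algebraically closed.
\begin{enumerate}[({F}1)]
\item An orbit is irreducible, smooth and locally closed. Its dimension is at least the rank of the differential
of the orbit map, with equality in characteristic zero.
\item (Kostant--Rosenlicht) If $H$ is unipotent and the variety is affine, all orbits are closed.
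\item (Lang) If everything is defined over a finite field and the action is geometrically transitive, then the variety
has a rational point.
\end{enumerate}

\section{The codimensions of jet orbits}\label{Sec.Codim}

In this section $k$ is algebraically closed. Let $O_r^{[n]}\subseteq V^{[n]}$ be the $G_r^{[n]}$-orbit of the $n$-jet
of $\Phi$, and put
\[
c_r(n)=\dim V^{[n]}-\dim O_r^{[n]},\qquad c(\Phi)=\sup_n c_0(n).
\]

\begin{Lemma}\label{Lem.Codim}
Let $r\ge0$ and $n\ge1$.
\begin{enumerate}[1.]
\item $c_0(n)\le\dim V_2/(T_0+V_{n+1})$, with equality if $p=0$.
\item $c_r(n)\le c_0(n)+\dim\Der_0/\Der_r$.
\item $c_r(n)\le c_r(n+1)$.
\item If $r\ge1$ and $c_r(n)=c_r(n+1)$, then $O_r^{[n+1]}$ is the full preimage of $O_r^{[n]}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. This is (F1).

2. The codimension of $G_r^{[n]}$ in $G_0^{[n]}$ is at most $\dim\Der_0/\Der_r$, and the stabilizer in the smaller group
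is contained in the stabilizer in the larger one.

3. The projection $V^{[n+1]}\to V^{[n]}$ is linear and surjective, and it maps $O_r^{[n+1]}$ onto $O_r^{[n]}$. The
preimage $P$ of $O_r^{[n]}$ is the product of $O_r^{[n]}$ with an affine space. Hence $P$ is irreducible, has codimension
$c_r(n)$, and contains $O_r^{[n+1]}$.

4. By (F2), $O_r^{[n+1]}$ is closed in $P$. By assumption it has the same dimension as $P$. As $P$ is irreducible,
they coincide.
\end{proof}

\begin{Proposition}\label{Prop.Closure}
Suppose $c(\Phi)<\infty$. For every $r\ge1$ there is $N_r$ such that
\[
\Phi+V_{N_r+1}\subseteq\overline{G_r\Phi}.
\]
\end{Proposition}

\begin{proof}
By parts 2 and 3 of the lemma, the integers $c_r(n)$ are bounded and non-decreasing in $n$. Choose $N_r$ so that they
are constant for $n\ge N_r$. By part 4 and induction, $O_r^{[n]}$ is the full preimage of $O_r^{[N_r]}$ for all
$n\ge N_r$. So if $\Psi\in\Phi+V_{N_r+1}$, then every jet of $\Psi$ lies in the corresponding orbit. This says that
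$\Psi\in G_r\Phi+V_{n+1}$ for all $n$.
\end{proof}

\section{The criteria of determinacy}\label{Sec.Criteria}

\subsection{Algebraically closed fields}

\begin{Theorem}\label{Thm.Main}
Let $k$ be algebraically closed, of any characteristic. The following are equivalent:
\begin{enumerate}[(a)]
\item $\Phi$ is finitely determined;
\item $c(\Phi)<\infty$;
\item for every $r\ge1$ there is $N$ with $\Phi+V_{N+1}\subseteq G_r\Phi$.
\end{enumerate}
These conditions hold if $\Phi$ is trace-finite.
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b). If $\Phi$ is $N$-determined and $n\ge N$, then $O_0^{[n]}$ contains a translate of
$V_{N+1}/V_{n+1}$. Hence $c_0(n)\le\dim V^{[N]}$.

(b)$\Rightarrow$(c). Take the numbers $N_j$ of Proposition \ref{Prop.Closure}. Enlarging them, we may assume that they
increase strictly with $j$. Let $\Psi_r\in\Phi+V_{N_r+1}$. Suppose $\Psi_j\in\Phi+V_{N_j+1}$ has been constructed for some
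$j\ge r$. It lies in $\overline{G_j\Phi}$, so there is $\phi_j\in G_j$ with
$\Psi_j-\phi_j^{-1}\Phi\in V_{N_{j+1}+1}$. Put
\[
\Psi_{j+1}=\phi_j\Psi_j\in\Phi+V_{N_{j+1}+1}.
\]
The products $\phi_j\cdots\phi_r$ converge to some $\phi\in G_r$, and $\phi\Psi_r=\lim\Psi_j=\Phi$.

(c)$\Rightarrow$(a) is clear.

If $\Phi$ is trace-finite, then $c(\Phi)\le\dim V_2/T_0<\infty$ by Lemmas \ref{Lem.Codim} and \ref{Lem.Tangent}.
\end{proof}

\subsection{Necessary conditions}\label{Sec.Converse}
Here $k$ is algebraically closed and $p>0$.

\begin{Proposition}
Let $W$ be a discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic zero. If $\Phi$
is finitely determined, then every potential $\tilde\Phi$ over $W$ that lifts $\Phi$ is trace-finite over $K$.
\end{Proposition}

\begin{proof}
Let $S$ be the stabilizer of the $n$-jet of $\tilde\Phi$ in $G_0^{[n]}$. It is a group scheme of finite type over $W$.
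Upper semicontinuity of the fibre dimension along the identity section gives $\dim S_K\le\dim S_k$. Hence the orbit over
$\bar K$ has codimension at most $c(\Phi)$. By the equality in part 1 of Lemma \ref{Lem.Codim}, the space
$V_2/(T_0+V_{n+1})$ formed for $\tilde\Phi$ over $K$ has dimension at most $c(\Phi)$, for every $n$. Since $T_0$ is closed,
the same bound holds for $V_2/T_0$. Now use Theorem \ref{Thm.Main} and Lemma \ref{Lem.Tangent}.
\end{proof}

\begin{Proposition}
Suppose $\Phi$ is finitely determined and all its cycles have length $d$. Then the graded space $\Def(\Phi)$ vanishes in
all large degrees $n\not\equiv d\pmod p$.
\end{Proposition}

\begin{proof}
Take $N$ as in Theorem \ref{Thm.Main}(c) for $r=1$, and let $n>N$. Let $H\subseteq G_1^{[n]}$ be the identity component of
the reduced stabilizer of the $(n-1)$-jet of $\Phi$. As $G_1$ acts trivially on $V_n/V_{n+1}$, the map
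\[
\chi:H\to V_n/V_{n+1},\qquad\phi\mapsto\phi\Phi-\Phi,
\]
is a homomorphism. Its image is closed, and it has finite index by the choice of $N$. So $\chi$ is surjective.

Let $\mathbb G_m$ act on $H$ by conjugation with the automorphisms $a\mapsto ta$. Then $\chi$ has weight $n-d$. Suppose
$d\chi$ is not surjective at the identity. Then some non-zero linear functional $\tau$ gives a non-zero homomorphism
$f=\tau\circ\chi:H\to\mathbb G_a$ whose differential vanishes at the identity, hence everywhere. As $H$ is smooth and $k$
is perfect, $f$ is a $p$-th power in the graded ring $k[H]$. So $p$ divides its weight $n-d$.

Thus for $n\not\equiv d$ we have $V_n\subseteq T_1+V_{n+1}$. Since $T_1$ is graded, it contains all cycles of length $n$.
\end{proof}

\subsection{Arbitrary fields}\label{Sec.AnyField}
In this subsection $k$ is any field. We also allow the arrows to carry positive integer weights. Then $V_n$ and $\ord$
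refer to weight instead of length. The conditions $\xi\in\Der_r$ and $\phi\in G_r$ mean that $\xi$, resp.\ $\phi-1$,
raises the weight of each arrow by at least $r$. For $r\ge1$ any endomorphism $\phi$ with this property is invertible, by
the geometric series. If all weights are $1$, this is the previous notation.

\begin{Lemma}\label{Lem.Exp}
Let $q\ge2$ be such that $(q-1)!\ne0$ in $k$, and let $\xi\in\Der_r$ with $r\ge1$. Put $E=\sum_{j<q}\xi^j/j!$, and define
$\phi\in G_r$ by $\phi(a)=E(a)$ on the arrows. Then $(\phi-E)V_n\subseteq V_{n+qr}$ for all $n$.
\end{Lemma}

\begin{proof}
For a path $w=a_1\cdots a_l$ we have
\[
\phi(w)=\sum_{0\le j_1,\dots,j_l<q}\frac{\xi^{j_1}(a_1)}{j_1!}\cdots\frac{\xi^{j_l}(a_l)}{j_l!}.
\]
By the Leibniz rule, the terms with $\sum j_i<q$ add up to $E(w)$. Each other term raises the weight of $w$ by at
least $qr$.
\end{proof}

\begin{Theorem}\label{Thm.AnyField}
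Let $\Phi\ne0$ have order $d$, and let $N\ge e$ be positive integers. Suppose that
\[
V_n\subseteq T_{n-e}+V_{n+1}\quad\text{for all }n>N.
\]
If $p>0$, suppose also that $(p-1)(N+1)>pe-d$. Then $\Phi+V_{N+1}\subseteq G_1\Phi$.
\end{Theorem}

\begin{proof}
Let $g\in V_n$ with $n>N$. Choose $\xi\in\Der_{n-e}$ with $\xi\Phi\equiv g\bmod V_{n+1}$. If $p>0$ put $q=p$, and otherwise
put $q=n+1$. In both cases $d+q(n-e)>n$. Let $\phi\in G_{n-e}$ be as in Lemma \ref{Lem.Exp}. Since $\xi\Phi\in V_n$ and
$n-e\ge1$, we have $\xi^j\Phi\in V_{n+1}$ for $j\ge2$. Therefore
\[
\phi\Phi\equiv E\Phi\equiv\Phi+g\mod V_{n+1},
\]
and so $\phi^{-1}(\Phi+g)\in\Phi+V_{n+1}$. Repeat this step for $n=N+1,N+2,\dots$. As $n-e\to\infty$, the product of the
automorphisms converges, and the limit takes the given potential to $\Phi$.
\end{proof}

\subsection{Sharpness of the bound}\label{Sec.Sharp}

\begin{Example}\label{Ex.Sharp}
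Let $p>0$ and let $Q$ be a single loop $x$, so that $F=k[[x]]$. Fix $m\ge3$ with $m\equiv2\pmod p$, and put
\[
e=(p-1)m+1,\qquad \Phi=x^p+x^e .
\]
Then $e\equiv-1\pmod p$, so $J=(x^{e-1})$ and $T_r=V_{e+r}$. Theorem \ref{Thm.AnyField} shows that $\Phi$ is
$pm$-determined.

Let $\phi\ne1$ be an automorphism with $\phi\Phi\equiv\Phi\bmod V_{p+1}$. Its linear coefficient has $p$-th power $1$, so
$\phi(x)=x+cx^j+\cdots$ with $c\ne0$ and $j\ge2$. The changes of the two terms of $\Phi$ begin with $c^px^{pj}$ and
$-cx^{e-1+j}$. Note that $pj-(e-1+j)=(p-1)(j-m)$. Hence:
\begin{itemize}
\item if $j<m$, then $\phi\Phi-\Phi$ has order $pj$;
\item if $j=m$, then $\phi\Phi-\Phi\equiv(c^p-c)x^{pm}\bmod V_{pm+1}$;
\item if $j>m$, then $\phi\Phi-\Phi\in V_{pm+1}$.
\end{itemize}
This has three consequences.
\begin{enumerate}[i.]
\item Over $\mathbb F_p$ the potential $\Phi+x^{pm}$ is not equivalent to $\Phi$. So the bound $pm$ is exact.
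\item Over any field of characteristic $p$, $\Phi+x^{pm-1}$ is not equivalent to $\Phi$. Yet $x^{pm-1}\in V_{e+1}=T_1$.
Thus an inclusion $V_{N+1}\subseteq T_1$ does not imply $N$-determinacy.
\item Over $\bar k$ the orbit $O_1^{[2p]}$ is a curve, while $T_1\subseteq V_{2p+1}$. So this orbit map is inseparable.
\end{enumerate}
\end{Example}

\section{Applications}\label{Sec.Appl}

\subsection{Uniqueness of rigid potentials}
Let $k_0$ be the prime field of characteristic $p\ge0$.

\begin{Theorem}\label{Thm.Rigid}
Suppose $Q$ has a rigid potential over some field of characteristic $p$. Then there are an integer $N$ and a non-empty
open subscheme $U\subseteq V^{[N]}$, defined over $k_0$, such that the following holds for every field $k\supseteq k_0$.
\begin{enumerate}[1.]
\item A potential over $k$ is rigid iff its $N$-jet lies in $U(k)$.
\item If $k$ is algebraically closed, all rigid potentials over $k$ are right equivalent, and they are $N$-determined.
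\item There is a rigid potential $\Phi_0$ with coefficients in $k_0$ that involves only cycles of length $\le N$.
\item If $p>0$, every potential with integer coefficients that lifts $\Phi_0$ is rigid over $\mathbb Q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $U^{[n]}\subseteq V^{[n]}$ be the set of jets $\Psi$ for which the map $\Der_0/\Der_n\to V^{[n]}$,
$\xi\mapsto\xi\Psi$, is surjective. This is a $G_0^{[n]}$-stable open subscheme, defined over $k_0$. By Lemma
\ref{Lem.Rigid} it contains the $n$-jet of every rigid potential, so it is not empty.

{\bf Step 1.} Over an algebraically closed field, $U^{[n]}$ is a single orbit. Indeed, by (F1) the orbit of each of its
points is open in the affine space $V^{[n]}$, and two non-empty open subsets meet.

{\bf Step 2.} Let $\Omega\supseteq k_0$ be algebraically closed and let $\Phi$ be rigid over $\Omega$. Let $\Psi$ be a
potential over $\Omega$ whose $n$-jet lies in $U^{[n]}$ for every $n$. We claim that $\Psi$ is right equivalent to $\Phi$.
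By Theorem \ref{Thm.Main}, $\Phi$ is $n$-determined for some $n$. By Step 1 there is an automorphism $\phi$ such that
$\phi\Psi$ and $\Phi$ have the same $n$-jet. This proves the claim.

{\bf Step 3.} By Lemma \ref{Lem.Rigid} there is a rigid potential $\Phi$ over an algebraically closed field
$K\supseteq k_0$. Choose $N$ such that $\Phi$ is $N$-determined, and put $U=U^{[N]}$. For $n\ge N$ the orbit $O_0^{[n]}$
is the full preimage of $O_0^{[N]}$. By Step 1, $U^{[n]}$ is therefore the preimage of $U$ over $K$. Both are open
subschemes defined over $k_0$, so they agree over $k_0$.

{\bf Step 4.} We prove the four statements.

1. We have seen that the $N$-jet of a rigid potential lies in $U$. Conversely, suppose the $N$-jet of $\Psi$ lies in
$U(k)$. By Step 3 its $n$-jet lies in $U^{[n]}$ for all $n$. Embed $k$ and $K$ in one algebraically closed field $\Omega$.
By Step 2, $\Psi$ is right equivalent to $\Phi$ over $\Omega$. So it is rigid over $\Omega$, and hence over $k$.

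2. The first assertion follows from Step 2. By part 1, a potential with the same $N$-jet as a rigid one is rigid. This
gives the second assertion.

3. We have $U(k_0)\ne\varnothing$. For $p=0$ this holds because $\mathbb Q$ is infinite. For $p>0$ it follows from Step 1
and (F3). Take the polynomial representative of such a jet and apply part 1.

4. For an integral lift, the maps \eqref{Eq.Finite} are given by integer matrices that are surjective modulo $p$.
Hence they are surjective over $\mathbb Q$.
\end{proof}

In particular, the existence of a rigid potential on $Q$ depends only on the characteristic of the field, and existence in
one characteristic implies existence in characteristic zero. The last implication cannot be reversed. On a single loop,
$x^2$ is rigid for $p\ne2$, while for $p=2$ every potential has $J\subseteq(x^2)$, so none is rigid.

\subsection{Jacobi-finite potentials}

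\begin{Corollary}\label{Cor.JF}
Let $k$ be any field. Suppose $\Phi\ne0$ has order $d$ and $\m^s\subseteq J$. Then $\Phi$ is $N$-determined, where
$N=s+1$ if $p=0$, and $N=s+1+\lfloor(s+1-d)/(p-1)\rfloor$ if $p>0$.
\end{Corollary}

\begin{proof}
Put $e=s+1$. The quiver has a cycle and $J\subseteq\m^{d-1}$, so $d\le e$ and $N\ge e$. For $n>e$, Lemma
\ref{Lem.Tangent} gives
\[
V_n=\pi(\m^{n-s}\m^s)\subseteq\pi(\m^{n-s}J)=T_{n-e}.
\]
For $p>0$ we have $N=\lfloor(pe-d)/(p-1)\rfloor$. So Theorem \ref{Thm.AnyField} applies.
\end{proof}

In Example \ref{Ex.Sharp} one has $s=e-1$ and $N=pm$, so the bound is attained over $\mathbb F_p$.

\subsection{Weighted homogeneous potentials}
For these potentials nothing is lost in positive characteristic. The following extends \cite[Theorem 1.4]{HZ2} to all
fields.

\begin{Corollary}
Let $k$ be any field and give the arrows positive integer weights. Suppose $\Phi\ne0$ is homogeneous of weight $d$, and
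$\Def(\Phi)$ vanishes in weights $>b$. If $\Psi-\Phi$ involves only cycles of weight $>\max(b,d)$, then $\Psi$ is right
equivalent to $\Phi$.
\end{Corollary}

\begin{proof}
Let $g$ be homogeneous of weight $n>\max(b,d)$. By Lemma \ref{Lem.Tangent}, $g=\xi\Phi$ for some derivation $\xi$. We may
replace $\xi$ by its homogeneous component of weight $n-d$. So Theorem \ref{Thm.AnyField} applies to the weight filtration,
with $e=d$ and $N=\max(b,d)$.
\end{proof}

\end{document}
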